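\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Hplus}{\mathbb{H}^{+}}
\newcommand{\PT}[1]{\mathbf{#1}}
\newcommand{\Ks}{\mathcal{K}_{s}}
\newcommand{\Js}{\mathcal{J}_{s}}
\newcommand{\Is}{\mathcal{I}_{s}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the $3$-point Theorem]{A short proof of the $3$-point Theorem for Riesz energy on sets of revolution in $\mathbb{R}^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma(A)\subset\mathbb{R}^{3}$ be the set swept out when a compact subset $A$ of the right half-plane turns about the vertical axis. The $3$-point Theorem of Brauchart, Hardin, and Saff implies that for $0<s<1/3$ the equilibrium measure of $\Gamma(A)$ for the Riesz potential $1/r^{s}$ can miss part of the outer boundary. We give a short proof of the whole theorem, which uses neither special functions nor computer assistance. It rests on comparing the equilibrium potential at a single point with the energy of a trial measure. The same comparison, applied to a ball with a thin cylindrical hole, yields an example for every $0<s<1$, as those authors conjectured.
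\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\Rset^{3}$ be compact and let $s>0$. In the {\em discrete Riesz energy problem} one places $N$ points on $K$ so as to make $\sum_{j\neq k}|\PT{x}_{j}-\PT{x}_{k}|^{-s}$ as small as possible. Suppose that the integral
\begin{equation*}
\Is[\mu]:=\iint|\PT{x}-\PT{y}|^{-s}\dd\mu(\PT{x})\dd\mu(\PT{y})
\end{equation*}
is finite for some $\mu$ in the class $\M(K)$ of Borel probability measures on $K$. Then $\Is$ has exactly one minimizer in $\M(K)$, the {\em equilibrium measure} $\mu_{s,K}$, and this measure is the limit distribution of the optimal points as $N\to\infty$ \cite[Ch.~II]{landkof}. For $s\leq1$ it lives on the {\em outer boundary} of $K$, that is, the boundary of the unbounded component of $\Rset^{3}\setminus K$. In the Coulomb case $s=1$ its support is the entire outer boundary, once locally polar parts are discarded.

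We are concerned with the sets $K=\Gamma(A)$ generated by turning a compact planar set $A$ about a vertical axis that lies to its left. For the logarithmic kernel ($s=0$), Hardin, Saff, and Stahl \cite{HSS} showed that only the right-most point of each horizontal section of $A$ can contribute to the support. Brauchart, Hardin, and Saff \cite{BHS} (see also \cite{BHS2}) took up the range $0<s<1$. Their {\em $3$-point Theorem} \cite[Thm.~3.7]{BHS} is a sufficient condition for a point to be omitted, and it applies to a certain washer when $0<s<1/3$. They conjectured that part of the outer boundary can be omitted for each $0<s<1$.

The proof in \cite{BHS}, the only one known to us, compares the values of the equilibrium potential at three points. It uses hypergeometric representations of the rotationally averaged kernel, and it reaches the range $s<1/3$ through an analysis of an integrand and a Mathematica evaluation. In this paper we do the following.

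\begin{itemize}
\item We prove all three parts of the $3$-point Theorem (Theorem~\ref{thm:3p}). The sufficient condition takes one line, because we compare the potential at one point with the {\em energy} of a measure on the other two. This also removes a step of the original argument that fails for small $s$ (Remark~\ref{rmk:gap}).

\item We obtain the two quantitative parts from a single elementary bound for the kernel (Lemma~\ref{lem:kernel}). The arithmetic needed can be done by hand.

\item We prove the conjecture, with convex sets $A$ (Theorem~\ref{thm:all.s}).
\end{itemize}

The reduction to the plane and the quantity $a(z,w)$ below are taken from \cite{HSS}. The series \eqref{eq:series} and the choice of the three points are from \cite{BHS}, but no result of either paper is assumed. Discarding candidate support points with the help of a trial measure is a familiar idea in optimal experimental design; see Harman and Pronzato \cite{HP}.

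\medskip
{\bf Outline of the paper.}
Section~\ref{sec:reduction} sets up the planar problem and estimates its kernel. Section~\ref{sec:support} contains the $3$-point Theorem, and Section~\ref{sec:all.s} treats the full range $0<s<1$.

\section{The planar problem, the kernel $\Ks$}
\label{sec:reduction}

Throughout, $0<s<1$. We regard $\Hplus:=\{z\in\mathbb{C}\mid\re z\geq0\}$ as a half-plane in $\Rset^{3}$ and write $\PT{R}_{\phi}$ for the rotation through the angle $\phi$ about the imaginary axis. The letter $A$ denotes a nonempty compact set in the interior of $\Hplus$, and $\Gamma(A):=\bigcup_{\phi}\PT{R}_{\phi}A$. For $z=x+\ii y$ and $w=u+\ii v$ in the interior of $\Hplus$ we have
\begin{equation}\label{eq:dist}
|\PT{R}_{\phi}z-w|^{2}=x^{2}+u^{2}+(y-v)^{2}-2xu\cos\phi,
\end{equation}
and we put
\begin{equation*}
\Ks(z,w):=\frac{1}{2\pi}\int_{0}^{2\pi}|\PT{R}_{\phi}z-w|^{-s}\dd\phi.
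\end{equation*}
This kernel is positive and symmetric, and $\Ks(\overline{z},\overline{w})=\Ks(z,w)$. It is finite because $s<1$, and lower semi-continuous by Fatou's lemma.

\subsection{The energy problem for $\Ks$}

The potential and the energy of a finite positive measure $\nu$ on $A$ are
\begin{equation*}
W_{s}^{\nu}(z):=\int\Ks(z,w)\dd\nu(w),\qquad\Js[\nu]:=\int W_{s}^{\nu}\dd\nu.
\end{equation*}
Spreading $\nu\in\M(A)$ uniformly over the circles $\Gamma(\{z\})$ gives a rotation invariant measure $\hat{\nu}\in\M(\Gamma(A))$ with $\Is[\hat{\nu}]=\Js[\nu]$, and every rotation invariant member of $\M(\Gamma(A))$ arises in this way. Point masses on $A$ have finite energy, so $\mu_{s,\Gamma(A)}$ exists. Being unique, it is rotation invariant. Hence $\mu_{s,\Gamma(A)}=\hat{\lambda}$, where $\lambda=\lambda_{s,A}$ minimizes $\Js$ over $\M(A)$, and $\supp\mu_{s,\Gamma(A)}=\Gamma(\supp\lambda)$.

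We need only one of the classical variational inequalities, namely
\begin{equation}\label{eq:var}
W_{s}^{\lambda}\leq\Js[\lambda]\qquad\text{on }\supp\lambda.
\end{equation}
For completeness we recall why it holds. Put $V:=\Js[\lambda]$ and $B:=\{z\in A\mid W_{s}^{\lambda}(z)>V\}$. For $0<t<1$ the measure $\lambda-t\lambda|_{B}$ is positive with mass $1-t\lambda(B)$, so minimality gives
\begin{equation*}
(1-t\lambda(B))^{2}\,V\leq\Js[\lambda-t\lambda|_{B}]=V-2t\int_{B}W_{s}^{\lambda}\dd\lambda+t^{2}\Js[\lambda|_{B}].
\end{equation*}
The terms of first order in $t$ show that $\int_{B}(W_{s}^{\lambda}-V)\dd\lambda\leq0$, whence $\lambda(B)=0$. By lower semi-continuity $B$ is open in $A$, so it does not meet $\supp\lambda$.

\subsection{An estimate for the kernel $\Ks$}

For $z,w$ in the interior of $\Hplus$ let
\begin{equation*}
a=a(z,w):=\frac{|z+\overline{w}|+|z-w|}{2},\qquad b=b(z,w):=\frac{|z+\overline{w}|-|z-w|}{2},
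\end{equation*}
so that $0<b\leq a$.

\begin{lem}\label{lem:kernel}
If $0<s\leq1/3$, then
\begin{equation}\label{eq:bounds}
1+\frac{b^{2}}{4a^{2}}\,s^{2}\leq a^{s}\,\Ks(z,w)\leq1+0.575\,s^{2}.
\end{equation}
In particular, for fixed $z$ and $w$,
\begin{equation}\label{eq:small.s}
\Ks(z,w)=1-s\log a(z,w)+\mathcal{O}(s^{2}),\qquad s\to0^{+}.
\end{equation}
\end{lem}

\begin{proof}
Write $(1-\zeta)^{-s/2}=\sum_{n\geq0}c_{n}\zeta^{n}$. Then $c_{0}=1$, $c_{1}=s/2$, and
\begin{equation*}
0<\frac{c_{n+1}}{c_{n}}=\frac{n+s/2}{n+1}\leq\frac{n+1/6}{n+1}.
\end{equation*}
For $n\geq1$ we have
\begin{equation*}
(15n-2)(n+1)^{2}-(15n+23)(n+1/6)^{2}=(105n-95)/36>0.
\end{equation*}
Thus $(15n+23)c_{n+1}^{2}\leq(15n-2)c_{n}^{2}$, which is to say
\begin{equation*}
10\,c_{n}^{2}\leq(15n+8)\,c_{n}^{2}-\bigl(15(n+1)+8\bigr)\,c_{n+1}^{2}.
\end{equation*}
The right-hand side telescopes, and so $\sum_{n\geq1}c_{n}^{2}\leq2.3\,c_{1}^{2}=0.575\,s^{2}$.

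In the notation of \eqref{eq:dist}, $a^{2}+b^{2}=x^{2}+u^{2}+(y-v)^{2}$ and $ab=xu$. Hence $|\PT{R}_{\phi}z-w|=|a-be^{\ii\phi}|$, and Parseval's identity gives
\begin{equation}\label{eq:series}
a^{s}\,\Ks(z,w)=\frac{1}{2\pi}\int_{0}^{2\pi}\Bigl|\Bigl(1-\frac{b}{a}e^{\ii\phi}\Bigr)^{-s/2}\Bigr|^{2}\dd\phi=\sum_{n=0}^{\infty}c_{n}^{2}\Bigl(\frac{b}{a}\Bigr)^{2n}.
\end{equation}
(This includes the case $b=a$, since $\sum c_{n}^{2}<\infty$.) The first two terms give the lower bound in \eqref{eq:bounds}, and $b\leq a$ gives the upper bound.
\end{proof}

\section{The support of the measure $\lambda_{s,A}$}
\label{sec:support}

We begin with the example from \cite{BHS} for which the theorem is designed.

\begin{eg}\label{eg:washer}
Let $Q:=\{u+\ii v\mid1/2\leq u\leq1,\ |v|\leq1/2\}$, $x=1/2$, and $z'=1+\ii/2$. For $w=u+\ii v\in Q$ and each fixed $\phi$, the quantity $|\PT{R}_{\phi}x-w|^{2}=1/4+u^{2}+v^{2}-u\cos\phi$ increases with $u$ and with $|v|$. Therefore $\Ks(x,w)\geq\Ks(x,z')$ on $Q$. By Theorem~\ref{thm:3p} below, $1/2\notin\supp\lambda_{s,A}$ whenever $0<s\leq1/3$ and $A$ is a compact subset of $Q$ containing $1/2$ and $1\pm\ii/2$. This covers the washer $A=Q$, as well as the left half of the circle $|w-1|=1/2$. The omitted circle $\Gamma(\{1/2\})$ borders the central hole, so it belongs to the outer boundary of $\Gamma(A)$.
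\end{eg}

All of our conclusions about supports come from the following test.

\begin{lem}\label{lem:test}
Let $z\in A$. If $\inf_{w\in A}\Ks(z,w)>\Js[\nu]$ for some $\nu\in\M(A)$, then $z\notin\supp\lambda_{s,A}$.
\end{lem}

\begin{proof}
The probability measure $\lambda=\lambda_{s,A}$ has minimal energy, so
\begin{equation*}
W_{s}^{\lambda}(z)\geq\inf_{w\in A}\Ks(z,w)>\Js[\nu]\geq\Js[\lambda].
\end{equation*}
Now apply \eqref{eq:var}.
\end{proof}

\begin{thm}[$3$-point Theorem, {\cite[Thm.~3.7]{BHS}}]\label{thm:3p}
Let $0<s<1$, $x>0$, $\re z'>0$, and put
\begin{equation*}
\Delta_{s}:=\Ks(x,z')-\tfrac{1}{2}\bigl[\Ks(z',z')+\Ks(z',\overline{z'})\bigr].
\end{equation*}
\begin{enumerate}
\item[(a)] Suppose that the compact set $A$ in the interior of $\Hplus$ contains $x$, $z'$, $\overline{z'}$, and that $\Ks(x,w)\geq\Ks(x,z')$ for all $w\in A$. Then $\Delta_{s}>0$ implies $x\notin\supp\lambda_{s,A}$.
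\item[(b)] We have $\Delta_{s}>0$ for all sufficiently small $s>0$, provided that $z'=1+\ii\gamma$ with $\gamma>0$ and
\begin{equation}\label{eq:cond}
4\Bigl(\gamma+\sqrt{1+\gamma^{2}}\Bigr)>\Bigl(\sqrt{(1+x)^{2}+\gamma^{2}}+\sqrt{(1-x)^{2}+\gamma^{2}}\Bigr)^{2}.
\end{equation}
\item[(c)] For $x=1/2$ and $z'=1+\ii/2$ we have $\Delta_{s}>0$ whenever $0<s\leq1/3$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), apply Lemma~\ref{lem:test} with $z=x$ and $\nu=(\delta_{z'}+\delta_{\overline{z'}})/2$. Indeed, $\inf_{w\in A}\Ks(x,w)-\Js[\nu]=\Delta_{s}$.

For (b), note that $a(z',z')=1$ and $a(z',\overline{z'})=\gamma+\sqrt{1+\gamma^{2}}$, and that the right-hand side of \eqref{eq:cond} is $4a(x,z')^{2}$. By \eqref{eq:small.s},
\begin{equation*}
\Delta_{s}=\frac{s}{2}\log\frac{a(z',\overline{z'})}{a(x,z')^{2}}+\mathcal{O}(s^{2}),
\end{equation*}
and \eqref{eq:cond} says that the logarithm is positive.

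For (c), the squared distance \eqref{eq:dist} equals $3/2-\cos\phi$ for the pair $(x,z')$ and $3-2\cos\phi$ for the pair $(z',\overline{z'})$. Hence $\Ks(x,z')=2^{s/2}\Ks(z',\overline{z'})$, and
\begin{equation*}
2\Delta_{s}=(2^{1+s/2}-1)\,\Ks(z',\overline{z'})-\Ks(z',z').
\end{equation*}
For the pair $(z',\overline{z'})$ we have $a=g$ and $b=1/g$, where $g:=(1+\sqrt{5})/2$. Since $g^{4}=3g+2<7$ and $a(z',z')=1$, Lemma~\ref{lem:kernel} yields
\begin{equation}\label{eq:Delta}
2\Delta_{s}\geq h(s)\Bigl(1+\frac{s^{2}}{28}\Bigr)-1-0.575\,s^{2},\qquad h(s):=(2^{1+s/2}-1)\,g^{-s}.
\end{equation}
The function $h$ is concave on $[0,1]$, because
\begin{equation*}
g^{s}h''(s)=2^{1+s/2}\bigl(\log(g/\sqrt{2})\bigr)^{2}-(\log g)^{2}
\end{equation*}
and $0<\log(g/\sqrt{2})<\frac{1}{2}\log g$ (as $\sqrt{2}<g<2$). Moreover $h(0)=1$, while $1.1223^{6}<2$ and $1.174^{3}>g$ give $h(1/3)>1.2446/1.174>1.06$. Therefore
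\begin{equation*}
h(s)\geq1+0.18\,s\geq1+0.54\,s^{2},\qquad0<s\leq1/3.
\end{equation*}
Inserting this in \eqref{eq:Delta}, we find $2\Delta_{s}\geq(0.54+1/28-0.575)\,s^{2}=s^{2}/1400>0$.
\end{proof}

\begin{rmk}\label{rmk:gap}
Let $\Ks^{*}(w,z'):=[\Ks(w,z')+\Ks(w,\overline{z'})]/2$. The proof of (a) in the arXiv version of \cite{BHS} relies on the inequality $\Ks^{*}(w,z')\leq\Ks^{*}(z',z')$ for all $w\in\Hplus$. This inequality can fail, even on the rectangle $Q$. For $z'=1+\ii/2$ and $w=1/2+\ii/2$ we have $a(w,z')=1=a(z',z')$ and $a(w,\overline{z'})=(\sqrt{5}+\sqrt{13})/4<g=a(z',\overline{z'})$. By \eqref{eq:small.s}, $\Ks^{*}(w,z')>\Ks^{*}(z',z')$ for small $s$. The proof above needs no such pointwise bound, so the theorem itself is unaffected.
\end{rmk}

\section{Examples for every $0<s<1$}
\label{sec:all.s}

To go beyond $s=1/3$ we use a spherical zone, in place of two circles, to carry the trial measure. For $0<\varepsilon<1$ let
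\begin{equation*}
A_{\varepsilon}:=\{w\in\mathbb{C}\mid|w|\leq1,\ \re w\geq\varepsilon\}.
\end{equation*}
The solid $\Gamma(A_{\varepsilon})$ is the unit ball with a cylindrical hole of radius $\varepsilon$ drilled along the axis. The circle $\Gamma(\{\varepsilon\})$ lies on the wall of the hole, and thus on the outer boundary.

\begin{thm}\label{thm:all.s}
Let $0<s<1$. For all sufficiently small $\varepsilon>0$, the support of $\mu_{s,\Gamma(A_{\varepsilon})}$ does not meet $\Gamma(\{\varepsilon\})$. In particular, it is a proper subset of the outer boundary of $\Gamma(A_{\varepsilon})$.
\end{thm}

\begin{proof}
Let $\sigma$ be the normalized area measure on the unit sphere. Under $\sigma$ each coordinate is uniformly distributed on $[-1,1]$, so
\begin{equation*}
\Is[\sigma]=\frac{1}{2}\int_{-1}^{1}(2-2t)^{-s/2}\dd t=\frac{2^{1-s}}{2-s}<1.
\end{equation*}
The last step is the inequality $2^{p}<1+p$, $0<p<1$, with $p=1-s$. The part of the sphere contained in $\Gamma(A_{\varepsilon})$ has $\sigma$-measure $\sqrt{1-\varepsilon^{2}}$. Restricting $\sigma$ to it and normalizing, we get a measure $\hat{\nu}$ with $\nu\in\M(A_{\varepsilon})$ and $\Js[\nu]\leq\Is[\sigma]/(1-\varepsilon^{2})$. On the other hand, $\Ks(\varepsilon,w)\geq(1+\varepsilon)^{-s}$ for $w\in A_{\varepsilon}$, by the triangle inequality. Hence Lemma~\ref{lem:test} applies to $z=\varepsilon$ as soon as $(1-\varepsilon^{2})(1+\varepsilon)^{-s}>\Is[\sigma]$, which is true for small $\varepsilon$.
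\end{proof}

\end{document}
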